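\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\br}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\wX}{\widetilde X}
\newcommand{\wF}{\widetilde F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Derivation of the relativistic membrane equations from the matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The matrix model of Goldstone and Hoppe, which is also the bosonic part of the BFSS model, was introduced in 1982 as a regularization of the relativistic membrane. We prove that its classical solutions converge to the motion of the membrane as the size of the matrices grows. The convergence holds in operator norm, with the optimal rate $1/N$ and a complete asymptotic expansion, in any genus and without smallness or symmetry. It lasts as long as the membrane is smooth and embedded, and it persists through isolated transversal self-crossings. Some restriction on self-intersections is necessary: at a double point at rest, perturbations smaller than every power of $1/N$ can destroy the estimate in a time that tends to zero.
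\end{abstract}

\section{Introduction}

A relativistic membrane is a closed surface that sweeps out a timelike extremal submanifold of Minkowski space $\R^{1,d+1}$. Let $M$ be a closed connected oriented surface with area form $\omega$ and Poisson bracket $\{\cdot,\cdot\}$. In the light-cone gauge the membrane is described by its transverse position $x(t):M\to\R^d$, which satisfies
\begin{equation}\label{mem}
\ddot x^i=\{x^j,\{x^j,x^i\}\},\qquad \{x^j,\dot x^j\}=0 .
\end{equation}
Repeated indices are summed from $1$ to $d$. The geometric meaning of \eqref{mem} is recalled in Appendix~\ref{appA}. Local well-posedness for immersed data is due to Allen, Andersson and Restuccia \cite{AAR}.

Goldstone and Hoppe \cite{Ho} proposed to replace the functions $x^i$ by Hermitian matrices $X^i$ of size of order $N$, and the Poisson bracket by
\[
\br AB=\frac i\eps[A,B],\qquad \eps=\frac1N .
\]
The result is the matrix model
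\begin{equation}\label{mat}
\ddot X^i=\br{X^j}{\br{X^j}{X^i}} .
\end{equation}
Its solutions are global, because the energy is conserved and controls $\dot X$. The quantity $\mathcal G(X)=\br{X^j}{\dot X^j}$ is conserved too, and the condition $\mathcal G(X)=0$ is called the Gauss law. The correspondence between \eqref{mem} and \eqref{mat} underlies the quantization of the supermembrane \cite{dWHN} and the appearance of membranes in the matrix formulation of M-theory \cite{BFSS,Ta}.

It is known that the bracket $\br\cdot\cdot$ converges to the Poisson bracket \cite{BMS}. Here we prove that the \emph{solutions} of \eqref{mat} converge to those of \eqref{mem}, and we identify the geometric mechanism that can prevent this.

\subsection{Heuristic discussion}

Let $T(f)$ be the matrix associated with a function $f$ on $M$. If $x$ solves \eqref{mem}, then $T(x)$ solves \eqref{mat} up to an error of order $\eps$. The question is whether the flow amplifies this error. Put $D_j=\br{X^j}{\cdot}$ and $F_{ij}=\br{X^i}{X^j}$. The linearization of \eqref{mat} is
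\begin{equation}\label{lin}
\ddot Y^i=D_jD_jY^i-D_iD_jY^j-2\br{F_{ji}}{Y^j}.
\end{equation}
The last term has size $\eps^{-1}$ and no sign. A direct estimate therefore allows growth like $e^{Ct/\sqrt\eps}$, which overwhelms every power of $\eps$.

If $Y$ represents a smooth function, that term is a first derivative and is harmless. But most matrices do not represent smooth functions. A rank-one matrix that connects two distinct points $\sigma,\sigma'\in M$ oscillates with a squared frequency of roughly
\[
\eps^{-2}|x(\sigma)-x(\sigma')|^2+O(\eps^{-1}).
\]
These modes have no counterpart in \eqref{mem}. They should be stable while different parts of the surface stay at distance $\gg\sqrt\eps$, and they may grow otherwise. A transversal crossing spends only a time of order $\sqrt\eps$ in the dangerous range. The theorems below make this picture precise; their proofs do not rely on it.

\subsection{Notation}

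We normalize the area of $M$ to $2\pi$ and fix a complex structure on $M$. Then $\omega$ is a K\"ahler form, and there is a Hermitian holomorphic line bundle $L$ with curvature $-i\omega$. Let $\mathcal H_N$ be the space of holomorphic sections of $L^N$. For large $N$ its dimension is $n=N+1-\operatorname{genus}(M)$. The Toeplitz operator $T(f)=T_N(f)$ is multiplication by $f$ followed by the orthogonal projection onto $\mathcal H_N$. For $M=S^2$ the coordinate functions are mapped to multiples of the spin matrices used in \cite{Ho}.

We write $\|A\|$ for the operator norm, $\langle A,B\rangle=\Tr A^*B$ and $\|A\|_2=\langle A,A\rangle^{1/2}$. For a family of matrices, $\|\cdot\|$ is the maximum over all indices, while $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2^2$ are summed over all indices. We often use
\begin{equation}\label{crude}
\|A\|\le\|A\|_2\le C\eps^{-1/2}\|A\|,\qquad \|\br AB\|_2\le2\eps^{-1}\|A\|\,\|B\|_2 .
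\end{equation}
Constants are independent of $N$, which is always assumed large. For matrices, $O(\eps^k)$ refers to the operator norm and is uniform in time, and $O(\eps^\infty)$ means $O(\eps^k)$ for every $k$.

Throughout, $x\in C^\infty([0,t_*]\times M;\R^d)$ is a solution of \eqref{mem} such that every $x(t)$ is an immersion. We call this an \emph{immersed solution} and set
\[
\cD_j=\{x^j,\cdot\},\qquad \Delta_x=\cD_j\cD_j,\qquad \varphi_{ij}=\{x^i,x^j\}.
\]
The vector fields $\cD_j$ are divergence free and span each tangent plane. So $\Delta_x$ is elliptic and symmetric, and its kernel consists of the constants. Self-intersections are measured by
\begin{equation}\label{delta}
\delta(t)=\inf_{\sigma\ne\sigma'}\frac{|x(t,\sigma)-x(t,\sigma')|}{\dist(\sigma,\sigma')},\qquad
\lambda(t)=\frac1{\delta(t)+\sqrt\eps},\qquad \Lambda(t)=\int_0^t\lambda(s)\,ds .
\end{equation}
Thus $\delta(t)>0$ if and only if $x(t)$ is an embedding. As an infimum of uniformly Lipschitz functions, $\delta$ is Lipschitz. Hence $\lambda\ge c>0$, and $|\dot\lambda|\le C\lambda^2$ almost everywhere.

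\subsection{Organisation of the paper}

Section~\ref{s2} contains the statements, the comparison with earlier work and the outline of the proof. In Section~\ref{s3} we recall the Toeplitz calculus and prove the central commutator estimate. The convergence theorem is proved in Section~\ref{s4}. Sections~\ref{s5} and~\ref{s6} treat the linearized membrane equation and the Gauss law, and Section~\ref{s7} proves the instability. Appendix~\ref{appA} relates \eqref{mem} to extremal submanifolds, and Appendix~\ref{appB} contains a lemma on almost vanishing sums of commutators.

\section{Main results}\label{s2}

\begin{assumption}\label{ass}
The map $x$ is an immersed solution, and there are $c>0$ and a nonempty finite set $\mathcal T\subset\R$ such that $\delta(t)\ge c\dist(t,\mathcal T)$ on $[0,t_*]$.
\end{assumption}

\begin{remark}
The assumption holds if every $x(t)$ is an embedding; take $\mathcal T=\{-1\}$. More generally, it holds if the map $(t,\sigma,\sigma')\mapsto x(t,\sigma)-x(t,\sigma')$ has injective differential at each of its zeros with $\sigma\ne\sigma'$. Indeed, such zeros are isolated and stay away from the diagonal, so there are finitely many. Near a zero at time $t_0$ the map has modulus at least $c|t-t_0|$. For $d\ge5$ this allows two sheets to pass through each other.
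\end{remark}

We call a sequence of Hermitian initial data for \eqref{mat} \emph{admissible} if there are $y_k,v_k\in C^\infty(M;\R^d)$, with $y_0=x(0)$ and $v_0=\dot x(0)$, such that for every $K$
\begin{equation}\label{adm}
X_N(0)=\sum_{k=0}^K\eps^kT(y_k)+O(\eps^{K+1}),\qquad
\dot X_N(0)=\sum_{k=0}^K\eps^kT(v_k)+O(\eps^{K+1}).
\end{equation}
The basic example is $(T(x(0)),T(\dot x(0)))$. Our convergence theorem does not need the Gauss law, but that law can always be imposed, as we show in Section~\ref{s6}.

\begin{proposition}\label{gauss}
For every immersed solution there are admissible data that satisfy the Gauss law exactly.
\end{proposition}

The higher terms of the expansion solve the linearization of \eqref{mem},
\begin{equation}\label{L}
(\mathcal Ly)^i:=\ddot y^i-\Delta_xy^i+\cD_i\cD_jy^j+2\{\varphi_{ji},y^j\}=s^i .
\end{equation}
This system is only weakly hyperbolic. The following result is proved in Section~\ref{s5}.

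\begin{proposition}\label{linear}
Let $x$ be an immersed solution. For every smooth source $s$ and all smooth data $y(0),\dot y(0)$, equation \eqref{L} has a smooth solution on $[0,t_*]\times M$.
\end{proposition}

We can now state the convergence theorem.

\begin{theorem}\label{main}
Let $x$ satisfy Assumption~\ref{ass}, and let $X_N$ solve \eqref{mat} with admissible data. Then
\begin{equation}\label{conv}
\sup_{0\le t\le t_*}\Big(\|X_N(t)-T(x(t))\|+\|\dot X_N(t)-T(\dot x(t))\|\Big)\le\frac CN .
\end{equation}
More precisely, there are $x_k\in C^\infty([0,t_*]\times M;\R^d)$, with $x_0=x$, such that for every $K$
\begin{equation}\label{expn}
X_N=\sum_{k=0}^K\eps^kT(x_k)+O(\eps^{K+1}),\qquad
\dot X_N=\sum_{k=0}^K\eps^kT(\dot x_k)+O(\eps^{K+1})
\end{equation}
on $[0,t_*]$. Moreover, there is $k_0$ such that \eqref{conv} remains true when the data are changed by arbitrary Hermitian matrices of size $O(\eps^{k_0})$. If every $x(t)$ is an embedding, one can take $k_0=3$.
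\end{theorem}

\begin{remark}
By (T1) and (T2) below, the gauge-invariant observables converge. For every noncommutative polynomial $p$,
\[
\frac1n\Tr p(X_N(t),\dot X_N(t))=\frac1{2\pi}\int_Mp(x(t),\dot x(t))\,\omega+O(N^{-1}).
\]
\end{remark}

\begin{remark}
The rate in \eqref{conv} is optimal. Let $M=S^2\subset\R^3$ and $x=r(t)\sigma$, with $\ddot r=-8r^3$, $r(0)=1$ and $\dot r(0)=0$. The matrices $T(\sigma^a)$ are $2/(N+2)$ times the spin-$N/2$ generators. The solution of \eqref{mat} with data $(T(\sigma),0)$ is therefore $r\big(\frac{Nt}{N+2}\big)T(\sigma)$.
\end{remark}

The second theorem shows that the hypothesis on $\delta$ cannot be dropped. Suppose that $x(0,\sigma_1)=x(0,\sigma_2)$ with $\sigma_1\ne\sigma_2$, and put
\[
\Theta_{ij}=\varphi_{ij}(0,\sigma_1)-\varphi_{ij}(0,\sigma_2).
\]
This antisymmetric matrix has rank at most four. Its nonzero eigenvalues are among $\pm i\theta_1,\pm i\theta_2$, where $\theta_1\ge\theta_2\ge0$, and $\theta_2=0$ if the rank is at most two.

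\begin{theorem}\label{inst}
Let $x$ be an immersed solution with $\dot x(0)=0$ that has a double point at $t=0$ with $\theta_1>\theta_2$. Let $0<\eta<1/2$ and $\tau_N=N^{-1/2}\log^2N$. Then there are solutions of \eqref{mat} with
\[
X_N(0)=T(x(0))+O(\eps^\infty),\qquad \dot X_N(0)=0,
\]
such that, for all large $N$,
\[
\sup_{t\le\tau_N}\|X_N(t)-T(x(t))\|\ge N^{-1/2-\eta},\qquad \sup_{t\le\tau_N}\|\dot X_N(t)\|\ge N^{-\eta}.
\]
\end{theorem}

\begin{remark}
These data are admissible and satisfy the Gauss law. Since $|\dot x|\le C\tau_N$ on $[0,\tau_N]$, the second bound is a gauge-invariant violation of \eqref{conv}. If $d=3$, then $\theta_2=0$, so every transversal double point at rest is unstable. Theorem~\ref{inst} excludes any algebraic rate of convergence for the velocities, but not convergence in a weaker sense. We make no claim about times after a singularity of the membrane, or about the quantized matrix model.
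\end{remark}

\subsection{Comparison with the literature}

The convergence of commutators to Poisson brackets was found by Hoppe \cite{Ho} on the sphere. Bordemann, Meinrenken and Schlichenmaier \cite{BMS} proved it on compact K\"ahler manifolds, and Arnlind, Hoppe and Huisken \cite{AHH} extended it to curvature and other geometric quantities. These results involve no time evolution. For the dynamics, the correspondence has been checked on special families, such as pulsating spheres \cite{KT} and spinning membranes \cite{AHT}. We know of no earlier convergence theorem for general solutions of \eqref{mem}, even for short times on the sphere.

The closest dynamical results concern Zeitlin's matrix approximation of the two-dimensional Euler equation. Its convergence was proved by Gallagher \cite{Ga}; see also Modin and Viviani \cite{MV}. That equation is of first order, and its stream function is two derivatives smoother than the unknown. Equation \eqref{mem} has no such gain, and the stability of its approximation depends on the global position of the surface.

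Our method comes from the work of Leopold and Saffirio \cite{LS} on the Vlasov--Maxwell limit of the Maxwell--Schr\"odinger equations, which builds on Benedikter, Porta, Saffirio and Schlein \cite{BPSS}. They quantize the classical solution and compare it with the quantum one by a Gr\"onwall estimate in a Sobolev--Schatten norm. Commutators with functions are reduced there to commutators with coordinates by Fourier expansion. We use both ideas. The new point is that the coordinates are now the unknown matrices themselves, so the reduction depends on whether $x(t)$ separates the points of $M$.

The mechanism behind Theorem~\ref{inst} is known in physics, as the Nielsen--Olesen mode \cite{NO} and as the tachyon of intersecting branes \cite{HN,BT}. The role of matrices that connect distant points was stressed by Steinacker \cite{St}. Our contribution there is a nonlinear proof for general curved surfaces.

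\subsection{Strategy of the proof}

We compare $X_N$ with an approximate solution $\wX=T(x+\eps x_1+\dots+\eps^Kx_K)$. The difference $Y$ is measured in a norm whose derivatives are the commutators $\br{\wX^j}{Y}$. The main estimate, Lemma~\ref{key}, states that these derivatives control the commutator of $Y$ with any Toeplitz operator, with a constant of order $\lambda(t)$. The gauge directions in \eqref{lin} are controlled by the conservation of $\mathcal G$, as is customary for the Yang--Mills equations in the temporal gauge.

Gr\"onwall's lemma then gives an amplification factor $e^{C\Lambda}$. This is bounded for embedded membranes and is a power of $N$ under Assumption~\ref{ass}. A power of $N$ is absorbed by taking $K$ large, in the manner of Grenier \cite{Gr}. For the instability we construct a direction of negative potential energy and use a convexity argument of the type introduced in \cite{LMP}.

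\section{Preliminaries}\label{s3}

We use the following facts \cite{BMS,KS,Sch}. They hold on every compact connected K\"ahler manifold with a prequantum line bundle. The sign of the Poisson bracket is fixed by (T2).

\begin{itemize}
\item[(T1)] The map $T$ is linear, $T(1)=1$, $T(f)^*=T(\bar f)$, $\|T(f)\|\le\|f\|_\infty$, and $T(f)\ge0$ if $f\ge0$. For smooth $f$, the normalized trace of $T(f)$ equals the mean of $f$ up to $O(\eps)$.
\item[(T2)] There are bidifferential operators $P_k$, with $P_0(f,g)=fg$ and $i(P_1(f,g)-P_1(g,f))=\{f,g\}$, such that for every $K$
\[
\Big\|T(f)T(g)-\sum_{k=0}^K\eps^kT(P_k(f,g))\Big\|\le C_K\eps^{K+1}\|f\|_{C^p}\|g\|_{C^p},\qquad p=p(K).
\]
\item[(T3)] For every point $z$ there are unit vectors $e_N$, the coherent states, such that for real smooth $f$
\[
\|(T(f)-f(z))e_N\|^2=\tfrac\eps2|\nabla f(z)|^2+O(\eps^2).
\]
\end{itemize}
The dependence on $f,g$ in (T2) follows from the expansion for fixed $f,g$ by the uniform boundedness principle. Property (T3) follows from the formulas $P_1(f,h)=-g^{a\bar b}\partial_af\,\partial_{\bar b}h$ and $\langle e_N,T(f)e_N\rangle=(f+\eps g^{a\bar b}\partial_a\partial_{\bar b}f)(z)+O(\eps^2)$, where $\omega=ig_{a\bar b}\,dz^a\wedge d\bar z^b$.

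By (T2) there are bidifferential operators $\{\cdot,\cdot\}_k$, with $\{\cdot,\cdot\}_0=\{\cdot,\cdot\}$, such that
\begin{equation}\label{star}
\br{T(f)}{T(g)}=\sum_{k=0}^K\eps^kT(\{f,g\}_k)+O(\eps^{K+1}).
\end{equation}
Taking Hermitian parts, we may assume that they are real for real $f,g$.

We also apply (T1)--(T3) to $M\times\overline M$, where $\overline M$ carries the conjugate complex structure and the form $-\omega$. Its quantum space is $\mathcal H_N\otimes\overline{\mathcal H_N}$, the space of all matrices with the norm $\|\cdot\|_2$. Its Toeplitz operators $\mathbb T$ satisfy $\mathbb T(f\otimes g)Y=T(f)YT(g)$. In particular,
\begin{equation}\label{w}
[T(x^j),Y]=\mathbb T(w^j)Y,\qquad w(\sigma,\sigma')=x(\sigma)-x(\sigma').
\end{equation}

The first lemma is the Fourier argument of \cite[Section~3]{LS}, adapted to noncommuting coordinates.

\begin{lemma}\label{fourier}
Let $X^j=T(x^j(t))$ and let $\Phi$ range over a bounded subset of $C_c^\infty(\R^d)$. Write $\Phi(y)=\int\widehat\Phi(k)e^{ik\cdot y}dk$ and define $\Phi(X)=\int\widehat\Phi(k)e^{ik\cdot X}dk$. Then
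\[
\|\Phi(X)-T(\Phi\circ x(t))\|\le C\eps,\qquad \|[\Phi(X),Y]\|_2\le C\sum_j\|[X^j,Y]\|_2 .
\]
\end{lemma}

\begin{proof}
Differentiate $e^{i(1-s)k\cdot X}T(e^{isk\cdot x})$ in $s\in[0,1]$. By (T2) with $K=0$, this gives $\|e^{ik\cdot X}-T(e^{ik\cdot x})\|\le C\eps(1+|k|)^{p+1}$. Furthermore,
\[
[e^{ik\cdot X},Y]=i\int_0^1e^{isk\cdot X}[k\cdot X,Y]\,e^{i(1-s)k\cdot X}ds .
\]
Both claims follow by integration against $\widehat\Phi$.
\end{proof}

\begin{lemma}\label{key}
Let $x$ be an immersed solution, let $b>0$, and let $f$ range over a bounded subset of $C^\infty(M)$. Suppose that $\|\wX^j-T(x^j(t))\|\le b\eps$ and $\|A-T(f)\|\le b\eps$, and put $D_j=\br{\wX^j}{\cdot}$. Then, for all matrices $Y$ and uniformly in $t$,
\begin{equation}\label{keyest}
\|\br AY\|_2\le C\lambda(t)\big(\|DY\|_2+\lambda(t)\|Y\|_2\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{crude}, the errors of size $b\eps$ change $\br AY$ and $DY$ by at most $C\|Y\|_2$. So we may assume $\wX=T(x)$ and $A=T(f)$. Let $C_1\ge1$ be a large constant, to be fixed below. If $\delta^2\le C_1\eps$, then $\eps^{-1}\le C\lambda^2$ and \eqref{keyest} follows from \eqref{crude}. From now on $\delta^2>C_1\eps$, so that $\delta^{-1}\le2\lambda$.

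There is $r>0$, independent of $t$, with the following property. On every ball of radius $4r$ in $M$ we can write $f=\Phi\circ x(t)$, with $\Phi$ in a fixed bounded subset of $C_c^\infty(\R^d)$. This follows from the inverse function theorem, applied to $x(t)$ composed with the projection onto its tangent plane at the centre of the ball.

Fix a finite smooth partition of unity $(\chi_a)$ with $\chi_a\geq0$ and supports of diameter at most $r$. Then $Y=\sum_{a,a'}Y_{aa'}$, where $Y_{aa'}=T(\chi_a)YT(\chi_{a'})$. Since $D_jT(\chi_a)=O(1)$,
\begin{equation}\label{loc}
\|DY_{aa'}\|_2\le\|DY\|_2+C\|Y\|_2 .
\end{equation}
It suffices to bound $\br A{Y_{aa'}}$ for each pair.

\paragraph{Supports at distance at most $r$.} Both supports lie in a ball on which $f=\Phi\circ x$. Let $A'=A-\Phi(\wX)$. By Lemma~\ref{fourier} and (T2), both $A'T(\chi_a)$ and $T(\chi_{a'})A'$ are $O(\eps)$. Hence $\|\br{A'}{Y_{aa'}}\|_2\le C\|Y\|_2$. The second bound of Lemma~\ref{fourier} and \eqref{loc} now give
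\[
\|\br A{Y_{aa'}}\|_2\le C(\|DY\|_2+\|Y\|_2).
\]

\paragraph{Supports at distance greater than $r$.} Put $Z=Y_{aa'}=\mathbb T(\chi_a\otimes\chi_{a'})Y$. Choose a smooth $\psi:M\times M\to[0,1]$ that equals $1$ where $\dist(\sigma,\sigma')\le r/2$ and vanishes where $\dist(\sigma,\sigma')\ge r$. Then
\[
|w|^2\ge(r\delta/2)^2(1-\psi),\qquad \|\mathbb T(\psi)Z\|_2\le C\eps\|Y\|_2 ,
\]
the latter because $\psi\cdot(\chi_a\otimes\chi_{a'})=0$. By \eqref{w}, (T2) and the positivity in (T1),
\begin{align*}
\eps^2\|DZ\|_2^2&\ge\langle Z,\mathbb T(|w|^2)Z\rangle-C\eps\|Z\|_2^2\\
&\ge(r\delta/2)^2\big(\|Z\|_2^2-C\eps\|Y\|_2\|Z\|_2\big)-C\eps\|Z\|_2^2 .
\end{align*}
The constants here do not depend on $C_1$. For $C_1$ large the last term is absorbed, and we find $\|Z\|_2\le C\eps(\delta^{-1}\|DZ\|_2+\|Y\|_2)$. Together with \eqref{crude} and \eqref{loc}, this yields $\|\br AZ\|_2\le C\lambda(\|DY\|_2+\|Y\|_2)$.
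\end{proof}

We close with two algebraic identities. Let $X$ and $Y$ be $d$-tuples of Hermitian matrices, and let $D_j=\br{X^j}\cdot$ and $F_{ij}=\br{X^i}{X^j}$. Define
\begin{equation}\label{SQG}
S_{ij}=D_iY^j-D_jY^i,\qquad Q_{ij}=\br{Y^i}{Y^j},\qquad G=D_jY^j .
\end{equation}
The $D_j$ are skew-adjoint derivations, and $[D_i,D_j]=\br{F_{ij}}\cdot$. Consequently
\begin{equation}\label{noether}
D_iD_jF_{ji}=\tfrac12\br{F_{ij}}{F_{ji}}=0 ,
\end{equation}
which gives the conservation of $\mathcal G$. Also $\langle D_iY^j,D_jY^i\rangle=\|G\|_2^2-\langle Y^j,\br{F_{ij}}{Y^i}\rangle$, and therefore
\begin{equation}\label{boch}
\tfrac12\|S\|_2^2+\|G\|_2^2=\|DY\|_2^2+\langle F,Q\rangle,\qquad \langle F,Q\rangle=\langle Y^j,\br{F_{ij}}{Y^i}\rangle .
\end{equation}

\section{Proof of Theorem~\ref{main}}\label{s4}

\subsection{Quantization of the membrane equations}

For a curve $\wX$ of Hermitian tuples we write
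\[
\wF_{ij}=\br{\wX^i}{\wX^j},\qquad R^i=\partial_t^2\wX^i-\br{\wX^j}{\wF_{ji}} .
\]

\begin{lemma}\label{approx}
Let $x$ be an immersed solution and let $y_k,v_k$ be as in \eqref{adm}. There are smooth $x_k$, with $x_0=x$, $x_k(0)=y_k$ and $\dot x_k(0)=v_k$, such that for each $K\ge1$ the curve $\wX=\sum_{k\le K}\eps^kT(x_k)$ satisfies $R=O(\eps^{K+1})$. Moreover, there is $b$, independent of $K$, such that for $N\ge N(K)$
\begin{equation}\label{close}
\|\wX-T(x)\|+\|\partial_t\wX-T(\dot x)\|+\|\wF-T(\varphi)\|\le b\eps\quad\text{on }[0,t_*].
\end{equation}
\end{lemma}

\begin{proof}
Let $\{\cdot,\cdot\}_\eps=\sum_k\eps^k\{\cdot,\cdot\}_k$. We solve $\ddot x_\eps^i=\{x_\eps^j,\{x_\eps^j,x_\eps^i\}_\eps\}_\eps$ in formal power series $x_\eps=\sum_k\eps^kx_k$. The equation of order zero is \eqref{mem}. The equation of order $k\ge1$ is $\mathcal Lx_k=s_k$, where $s_k$ is real, smooth and determined by $x_0,\dots,x_{k-1}$. It is solved by Proposition~\ref{linear}.

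The bound on $R$ follows from \eqref{star}, used with $K+1$ in place of $K$ in the inner bracket. Each difference in \eqref{close} equals $\eps T(h)+O(\eps^2)$, where $h$ depends only on $x$ and $x_1$. This proves the last claim.
\end{proof}

\subsection{Gr\"onwall estimate}

Let $X$ solve \eqref{mat} and let $\wX$ be a $C^2$ curve of Hermitian tuples. In this subsection $D_j=\br{\wX^j}\cdot$. We set
\[
Y=X-\wX,\qquad \Gamma=\mathcal G(X)-\mathcal G(\wX),\qquad
\Xi^2=\|\dot Y\|_2^2+\|DY\|_2^2+\lambda^2\|Y\|_2^2+\|\Gamma\|_2^2 .
\]

\begin{proposition}\label{gron}
Let $x$ be an immersed solution, assume \eqref{close}, and put
\[
\nu=\Xi(0)+\int_0^{t_*}\big(\|R\|_2+\|D_jR^j\|_2\big)\,dt .
\]
There is $C_0$, depending only on $x$ and $b$, with the following property. If $\tau\le t_*$ and $C_0e^{C_0\Lambda(\tau)}\nu\le\eps$, then
\[
\Xi(t)\le C_0e^{C_0\Lambda(t)}\nu\qquad\text{for }0\le t\le\tau .
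\]
\end{proposition}

\begin{proof}
Let $S,Q,G$ be given by \eqref{SQG}, and define
\[
\mathcal E=\|\dot Y\|_2^2+\tfrac12\|S\|_2^2+\|G\|_2^2+\lambda^2\|Y\|_2^2+\|\Gamma\|_2^2 .
\]
By \eqref{close} and Lemma~\ref{key},
\begin{equation}\label{two}
\|\br{\wF_{ij}}{Y^k}\|_2+\|\br{\partial_t\wX^j}{Y^k}\|_2\le C\lambda\big(\|DY\|_2+\lambda\|Y\|_2\big)\le C\lambda\,\Xi .
\end{equation}
Hence $|\langle\wF,Q\rangle|\le\frac12\|DY\|_2^2+C\lambda^2\|Y\|_2^2$, and \eqref{boch} shows that $C^{-1}\Xi^2\le\mathcal E\le C\Xi^2$. We estimate $\dot{\mathcal E}$ on an interval $[0,\tau']$ on which
\begin{equation}\label{boot}
\|Y\|\le\eps .
\end{equation}

\paragraph{The first two terms of $\mathcal E$.} Since $\br{X^j}{X^i}=\wF_{ji}+S_{ji}+Q_{ji}$, we have
\[
\ddot Y^i=D_jS_{ji}+\br{Y^j}{\wF_{ji}}+\mathcal N^i-R^i,\qquad
\mathcal N^i=D_jQ_{ji}+\br{Y^j}{S_{ji}+Q_{ji}} .
\]
The Leibniz rule for $D_j$, \eqref{crude} and \eqref{boot} give
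\[
\|\mathcal N\|_2\le C\eps^{-1}\|Y\|\,\|DY\|_2+C\eps^{-2}\|Y\|^2\|Y\|_2\le C\Xi .
\]
Because $D_j$ is skew-adjoint, the terms containing $D\dot Y$ cancel in
\[
\frac d{dt}\Big(\|\dot Y\|_2^2+\tfrac12\|S\|_2^2\Big)
=2\langle\dot Y^i,\br{Y^j}{\wF_{ji}}+\mathcal N^i-R^i\rangle+2\langle S_{ji},\br{\partial_t\wX^j}{Y^i}\rangle .
\]
By \eqref{two}, this is at most $C\lambda\Xi^2+2\|R\|_2\Xi$.

\paragraph{The term $\|G\|_2^2$.} By definition, $\Gamma=D_j\dot Y^j+\br{Y^j}{\partial_t\wX^j}+\br{Y^j}{\dot Y^j}$. Therefore
\[
\dot G=2\br{\partial_t\wX^j}{Y^j}+\Gamma-\br{Y^j}{\dot Y^j},
\]
and $\|\dot G\|_2\le C\lambda\Xi$ by \eqref{two}, \eqref{crude} and \eqref{boot}.

\paragraph{The last two terms.} From $|\dot\lambda|\le C\lambda^2$ we get $\frac d{dt}(\lambda^2\|Y\|_2^2)\le C\lambda\Xi^2$ almost everywhere. By \eqref{noether}, $\dot\Gamma=-D_jR^j$.

\medskip
Altogether,
\[
\dot{\mathcal E}\le C\lambda\mathcal E+C\big(\|R\|_2+\|D_jR^j\|_2\big)\mathcal E^{1/2}.
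\]
Thus $\Xi(t)\le Ce^{C\Lambda(t)}\nu$ on $[0,\tau']$. Since $\|Y\|\le C\Xi$, a sufficiently large $C_0$ gives $\|Y(0)\|\le\eps/2$ and improves \eqref{boot} to $\|Y\|\le\eps/2$ whenever $\tau'\le\tau$. By continuity we may take $\tau'=\tau$.
\end{proof}

We prove a slightly more general form of Theorem~\ref{main}, which is needed in Section~\ref{s7}.

\begin{proposition}\label{general}
Let $x$ be an immersed solution, and let $t_N\in(0,t_*]$ satisfy $\Lambda(t_N)\le A\log N$ for some constant $A$. Then the conclusions of Theorem~\ref{main} hold on $[0,t_N]$.
\end{proposition}

\begin{proof}
Take $\wX$ from Lemma~\ref{approx} with a large order $K$. By \eqref{adm} and \eqref{crude}, $\nu=O(\eps^{K-1/2})$. Also $e^{C_0\Lambda(t_N)}\le\eps^{-C_0A}$, where $C_0$ does not depend on $K$. For $K>C_0A+2$ and $N$ large, Proposition~\ref{gron} yields
\[
\|X_N-\wX\|+\|\dot X_N-\partial_t\wX\|\le C_K\,\eps^{K-1/2-C_0A}\quad\text{on }[0,t_N].
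\]
As $K$ is arbitrary, \eqref{expn} and \eqref{conv} follow.

A change of the data by $O(\eps^{k_0})$ adds $O(\eps^{k_0-3/2})$ to $\nu$. So \eqref{conv} persists if $k_0>C_0A+5/2$. If every $x(t)$ is an embedding, then $\Lambda(t_*)$ is bounded uniformly in $N$, and $k_0=3$ suffices.
\end{proof}

Under Assumption~\ref{ass},
\[
\Lambda(t_*)\le\int_0^{t_*}\frac{dt}{c\dist(t,\mathcal T)+\sqrt\eps}\le A\log N .
\]
Theorem~\ref{main} is thus the case $t_N=t_*$.\qed

\section{Solution theory of the linearized membrane equation}\label{s5}

\begin{proof}[Proof of Proposition~\ref{linear}]
We pass to the analogue of the Lorenz gauge. Write $E^i(x)=\{x^j,\{x^j,x^i\}\}$. By the Jacobi identity, $\mathcal Ly=\ddot y-E'(x)y$.

For a function $a(t,\sigma)$, the map $\{\cdot,a\}$ is a derivation of the bracket. Hence $E'(x)\cD a=\{\ddot x,a\}$, and
\begin{equation}\label{g1}
(\mathcal L\cD a)^i=2\{\dot x^i,\dot a\}+\cD_i\ddot a .
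\end{equation}
Next, $\{x^j,E^j(x)\}=0$ for every map $x$, as in \eqref{noether}. Linearizing this identity shows that
\begin{equation}\label{g2}
\partial_t\gamma[y]=\cD_j(\mathcal Ly)^j,\qquad\text{where }\gamma[y]=\cD_j\dot y^j+\{y^j,\dot x^j\}.
\end{equation}

Let $\gamma_0$ be the value of $\gamma[y]$ at $t=0$ computed from the prescribed data, and put $\gamma(t)=\gamma_0+\int_0^t\cD_js^j\,dt'$. Consider the system
\begin{align*}
\ddot z^i&=\Delta_xz^i-2\{\varphi_{ji},z^j\}-2\{\dot x^i,u\}+s^i,\\
\ddot u&=\Delta_xu-2\{\dot x^j,z^j\}-\gamma,
\end{align*}
with $z=y$, $\dot z=\dot y$, $u=0$ and $\dot u=-\cD_jy^j$ at $t=0$. These are linear wave equations on a closed manifold, with smooth coefficients and the same elliptic operator $\Delta_x$, coupled through first-order terms. They have a smooth solution on $[0,t_*]$.

Set $a=\int_0^tu\,dt'$, $y=z+\cD a$ and $\ell=\dot u+\cD_jz^j$. Then $y$ has the prescribed data. By \eqref{g1} and the equation for $z$,
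\[
\mathcal Ly=s+\cD\ell .
\]
The terms of $\gamma[y]$ that contain $a$ without a time derivative add up to $\{\{x^j,\dot x^j\},a\}=0$. Using the equation for $u$, we get
\[
\gamma[y]=\cD_j\dot z^j+\Delta_xu-\{\dot x^j,z^j\}=\dot\ell+\gamma .
\]
So $\ell(0)=\dot\ell(0)=0$, and \eqref{g2} gives $\ddot\ell=\Delta_x\ell$. Hence $\ell=0$ and $\mathcal Ly=s$.
\end{proof}

\section{Initial data satisfying the Gauss law}\label{s6}

\begin{proof}[Proof of Proposition~\ref{gauss}]
All functions are taken at $t=0$. We look for a formal series
\[
v_\eps^j=\dot x^j+\sum_{k\ge1}\eps^k\cD_ja_k\qquad\text{with}\qquad\{x^j,v_\eps^j\}_\eps=0 .
\]
The coefficient of order zero vanishes by \eqref{mem}. Suppose that $a_1,\dots,a_{K-1}$ have been chosen so that all coefficients of order less than $K$ vanish. Let $v$ be the corresponding partial sum, and let $g$ be the coefficient of order $K$ of $\{x^j,v^j\}_\eps$. By \eqref{star},
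\[
\br{T(x^j)}{T(v^j)}=\eps^KT(g)+O(\eps^{K+1}).
\]
The left side is traceless, so $\int_Mg\,\omega=0$ by (T1). We can therefore solve $\Delta_xa_K=-g$, which cancels the coefficient of order $K$.

By Borel's lemma there are smooth real maps $v_N$ with asymptotic expansion $v_\eps$. The data $(T(x),T(v_N))$ are admissible, and $[T(x^j),T(v_N^j)]=O(\eps^\infty)$. By Lemma~\ref{flow}, a change of size $O(\eps^\infty)$ makes this sum of commutators vanish. The changed data are still admissible.
\end{proof}

\section{Proof of Theorem~\ref{inst}}\label{s7}

Let $X$ be the solution of \eqref{mat} with data $(T(x(0)),0)$. In this section $D_j$, $F$, $S$ and $Q$ are formed with this $X$.

\subsection{A direction of negative energy}

\begin{lemma}\label{neg}
Let $\alpha=(\theta_1-\theta_2)/10$. For large $N$ there is a Hermitian tuple $Y_0$ with $\|Y_0\|_2=1$ such that, at $t=0$ and for $Y=Y_0$,
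\[
\tfrac14\|S\|_2^2+\tfrac12\langle F,Q\rangle\le-2\alpha/\eps .
\]
\end{lemma}

\begin{proof}
By \eqref{boch}, the left side is at most $q(Y)/2$, where
\[
q(Y)=\|DY\|_2^2+2\langle Y^j,\br{F_{ij}}{Y^i}\rangle .
\]
This is the quadratic form of a symmetric operator that preserves Hermitian tuples. So $q(Y+iY')=q(Y)+q(Y')$ for Hermitian $Y,Y'$. It suffices to find a complex tuple $Z$ with $\|Z\|_2=1$ and $q(Z)\le-4\alpha/\eps$.

We work on $M\times\overline M$ at the point $z=(\sigma_1,\sigma_2)$. There $w(z)=0$, and the covectors $\ell_j=dw^j(z)$ have symplectic products $\{w^i,w^j\}(z)=\Theta_{ij}$. After an orthogonal change of coordinates in $\R^d$, the only possibly nonzero entries of $\Theta$ above the diagonal are $\Theta_{12}=\theta_1$ and $\Theta_{34}=\theta_2$. We claim that some linear symplectic map $J$ of the cotangent space at $z$ satisfies
\begin{equation}\label{J}
\tfrac12\sum_j|J\ell_j|^2\le\theta_1+\theta_2+\tfrac12(\theta_1-\theta_2).
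\end{equation}
If $\theta_2>0$, then $\theta_1^{-1/2}\ell_1,\theta_1^{-1/2}\ell_2,\theta_2^{-1/2}\ell_3,\theta_2^{-1/2}\ell_4$ is a symplectic basis, and the other $\ell_j$ vanish. We map this basis to an orthonormal symplectic one. If $\theta_2=0$, we treat $\ell_1,\ell_2$ in the same way. The other $\ell_j$ span an isotropic subspace of the two-dimensional symplectic complement. This subspace is at most a line, and it can be contracted as much as we wish. This proves \eqref{J}.

For a real function $h$ with Hamiltonian flow $\psi_s$, we have Egorov's formula
\[
e^{i\mathbb T(h)/\eps}\,\mathbb T(f)\,e^{-i\mathbb T(h)/\eps}=\mathbb T(f\circ\psi_1)+O(\eps).
\]
It follows from \eqref{star} by differentiating $e^{i(1-s)\mathbb T(h)/\eps}\mathbb T(f\circ\psi_s)e^{-i(1-s)\mathbb T(h)/\eps}$ in $s$. By polar decomposition, $J$ is a product of two exponentials in the symplectic group. Each is induced by the flow of a Hamiltonian that is quadratic in Darboux coordinates near $z$. Applying the corresponding unitaries to the coherent state in (T3), we obtain a matrix $\Psi$ with $\|\Psi\|_2=1$ such that, for real smooth $f$,
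\[
\|(\mathbb T(f)-f(z))\Psi\|_2^2=\tfrac\eps2|J\,df(z)|^2+O(\eps^{3/2}).
\]
By \eqref{w} and $F(0)=T(\varphi(0))+O(\eps)$, it follows that
\[
\eps\|D\Psi\|_2^2=\tfrac12\sum_j|J\ell_j|^2+o(1),\qquad \|[F_{ij},\Psi]-\Theta_{ij}\Psi\|_2=o(1).
\]
Let $\zeta\in\mathbb C^d$ be a unit eigenvector of the Hermitian matrix $i\Theta^{\mathsf T}$ with eigenvalue $-\theta_1$, and put $Z^j=\zeta^j\Psi$. By \eqref{J},
\[
\eps q(Z)\le\theta_1+\theta_2+\tfrac12(\theta_1-\theta_2)-2\theta_1+o(1)=-5\alpha+o(1).\qedhere
\]
\end{proof}

\subsection{Nonlinear growth}

Put $\beta=\eta/2$ and fix an integer $k\ge2$. Constants may now depend on $k$. Let
\[
s_*=(k+1)\alpha^{-1/2}\log N,\qquad \tau=\sqrt\eps\,s_* .
\]
Since $\lambda\le\eps^{-1/2}$, we have $\Lambda(\tau)\le s_*$. Proposition~\ref{general} therefore applies to $X$ on $[0,\tau]$. Together with \eqref{star} and $\dot x(0)=0$, it gives
\begin{equation}\label{ref}
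\|X-T(x)\|\le C\eps,\qquad\|\dot X\|\le C\tau,\qquad\|F\|+\|\dot F\|\le C .
\end{equation}
Let $X+Y$ be the solution of \eqref{mat} with $Y(0)=\eps^kY_0$ and $\dot Y(0)=0$. We show that, for large $N$, the bound
\begin{equation}\label{contra}
\|Y(t)\|\le2\eps^{1/2+\beta}\qquad\text{for all }t\in[0,\tau]
\end{equation}
is impossible. Assume that it holds.

Equation \eqref{mat} reads $\ddot X=-\nabla V(X)$ with $V=\frac14\|F\|_2^2$. With $B=S+Q$, we thus have $\ddot Y=-\nabla_YW$, where
\[
W=V(X+Y)-V(X)-\langle\nabla V(X),Y\rangle=\tfrac14\|B\|_2^2+\tfrac12\langle F,Q\rangle .
\]
Set $H=\frac12\|\dot Y\|_2^2+W$ and $I=\|Y\|_2^2$. Since $S$ is linear and $Q$ is quadratic in $Y$, we have $\langle Y,\nabla_YW\rangle=2W+\frac12\langle B,Q\rangle$. Hence
\begin{equation}\label{vir}
\dot H=\langle B_{ij},\br{\dot X^i}{Y^j}\rangle+\tfrac12\langle\dot F,Q\rangle,\qquad
\ddot I=4\|\dot Y\|_2^2-4H-\langle B,Q\rangle .
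\end{equation}
The cubic and quartic parts of $W$ at $t=0$ are $O(\eps^{3k-2})$. By Lemma~\ref{neg}, $H(0)\le-\alpha I(0)/\eps$. By \eqref{crude}, \eqref{boch}, \eqref{ref} and \eqref{contra},
\[
|\langle F,Q\rangle|+|\langle\dot F,Q\rangle|\le C\eps^{-1}I,\qquad \|Q\|_2\le C\eps^{-1/2+\beta}I^{1/2}.
\]

Let $[0,\tau']\subset[0,\tau]$ be the maximal interval on which $\dot I\ge0$ and $H\le I/\eps$. It has positive length, because $\dot I(0)=0$, $H(0)<0$ and $\ddot I(0)>0$. On this interval $\|B\|_2^2\le CI/\eps$. By \eqref{vir} and \eqref{ref}, $|\dot H|\le Cs_*\eps^{-1}I$. As $I$ is nondecreasing,
\begin{equation}\label{H}
H(t)\le-\alpha\eps^{-1}I(0)+Cs_*^2\,\eps^{-1/2}I(t).
\end{equation}
In addition, $|\langle B,Q\rangle|\le C\eps^{-1+\beta}I$.

Define $u(s)=\log\big(I(\sqrt\eps s)/I(0)\big)$. From \eqref{vir}, \eqref{H} and $\dot I^2\le4I\|\dot Y\|_2^2$ we obtain
\[
u''\ge4\alpha e^{-u}-C\eps^\beta,\qquad u(0)=u'(0)=0 .
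\]
By \eqref{contra} and \eqref{crude}, $I\le1$, so that $u\le2k\log N$. Multiply the differential inequality by $u'\ge0$ and integrate. Using $u\le(1+u)(1-e^{-u})$, we find for large $N$
\begin{equation}\label{u}
(u')^2\ge8\alpha(1-e^{-u})-C\eps^\beta u\ge4\alpha(1-e^{-u}).
\end{equation}
Since $u(s)>0$ for $s>0$, \eqref{H} and \eqref{u} show that both conditions defining $\tau'$ hold strictly at $\tau'$. Hence $\tau'=\tau$. Integration of \eqref{u} gives
\[
e^{u(s_*)/2}\ge\cosh(\sqrt\alpha\,s_*)\ge\tfrac12N^{k+1},
\]
which contradicts $u\le2k\log N$.

So \eqref{contra} fails. By \eqref{ref}, for $N\ge N(k)$ there is $t\le\tau\le\tau_N$ with
\[
\|(X+Y)(t)-T(x(t))\|\ge\eps^{1/2+\beta}.
\]
Now $\|T(x(t))-(X+Y)(0)\|\le C\tau^2+\eps^k$. After enlarging $N(k)$, the mean value inequality therefore gives
\[
\sup_{t\le\tau}\|\dot X+\dot Y\|\ge\frac{\eps^{1/2+\beta}}{2\tau}\ge\eps^\eta .
\]
Finally, let $k=k(N)$ tend to infinity so slowly that $N\ge N(k)$, and put $X_N=X+Y$. Then $Y(0)=O(\eps^\infty)$, and Theorem~\ref{inst} is proved.\qed

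\appendix
\section{Light-cone form of the membrane equations}\label{appA}

We recall the standard computation from \cite{Ho}. In Darboux coordinates let $g_{ab}=\partial_ax\cdot\partial_bx$ and $\rho=\det g$. Then $\Delta_x=\partial_a\rho g^{ab}\partial_b$ and $\Delta_xx\cdot\partial_ax=\frac12\partial_a\rho$. By \eqref{mem}, the equations
\[
\partial_ax^-=\dot x\cdot\partial_ax,\qquad\partial_tx^-=\tfrac12\big(|\dot x|^2+\rho\big)
\]
are compatible and determine $x^-$ locally up to a constant.

The map $(x^+,x^-,x)$ with $x^+=t$ pulls the Minkowski metric $-2dx^+dx^-+|dx|^2$ back to $-\rho\,dt^2+g$. The wave operator of this metric is $\rho^{-1}(-\partial_t^2+\Delta_x)$, and it annihilates $x^+$ and $x$. So the mean curvature vector is a multiple of $\partial_-$. It is also orthogonal to the image of $\partial_t$, which $\partial_-$ is not. Hence it vanishes.

\section{An auxiliary estimate}\label{appB}

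The following lemma is a \L ojasiewicz inequality for the gradient flow of the squared norm of a moment map; see \cite{Le} for the general theory. We need its explicit dependence on the dimension.

\begin{lemma}\label{flow}
Let $Z^1,\dots,Z^d$ be complex $n\times n$ matrices and let $m(Z)=[Z^j,Z^{j*}]$. There is a tuple $Z'$ with $m(Z')=0$ and
\[
\|Z-Z'\|_2\le n^{7/4}\|m(Z)\|_2^{1/2}.
\]
If $Z=X+iV$ with $X,V$ Hermitian, then $m(Z)=-2i[X^j,V^j]$.
\end{lemma}

\begin{proof}
The last statement is immediate. Consider the flow $\dot Z^j=-[m,Z^j]$, where $m=m(Z)$ is Hermitian and traceless. A direct computation gives $\frac d{ds}\|m\|_2^2=-4\|\dot Z\|_2^2$.

Suppose that $\mu=\|m\|>0$ is an eigenvalue of $m$; the case in which $-\mu$ is an eigenvalue is symmetric. Since $m$ also has a negative eigenvalue, two consecutive eigenvalues differ by at least $\mu/n$, the larger one being positive. Let $P$ project onto the eigenvalues above this gap. Then
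\[
\mu\le\Tr(Pm)=\|PZ(1-P)\|_2^2-\|(1-P)ZP\|_2^2\le\|[P,Z]\|_2^2\le(n/\mu)^2\|[m,Z]\|_2^2 .
\]
Thus $\|\dot Z\|_2^2\ge n^{-2}\mu^3\ge n^{-7/2}\|m\|_2^3$. As long as $m\ne0$, it follows that
\[
\frac d{ds}\|m\|_2^{1/2}=-\frac{\|\dot Z\|_2^2}{\|m\|_2^{3/2}}\le-n^{-7/4}\|\dot Z\|_2 .
\]
The trajectory therefore has length at most $n^{7/4}\|m(Z)\|_2^{1/2}$. It exists for all $s\ge0$ and converges to a stationary point $Z'$. The lower bound on $\|\dot Z\|_2$ gives $m(Z')=0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AAR} P.~T.~Allen, L.~Andersson, A.~Restuccia, Local well-posedness for membranes in the light cone gauge, Comm. Math. Phys. 301 (2011).
\bibitem{AHH} J.~Arnlind, J.~Hoppe, G.~Huisken, Multi-linear formulation of differential geometry and matrix regularizations, J. Differential Geom. 91 (2012).
\bibitem{AHT} J.~Arnlind, J.~Hoppe, S.~Theisen, Spinning membranes, Phys. Lett. B 599 (2004).
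\bibitem{BFSS} T.~Banks, W.~Fischler, S.~H.~Shenker, L.~Susskind, M theory as a matrix model: a conjecture, Phys. Rev. D 55 (1997).
\bibitem{BPSS} N.~Benedikter, M.~Porta, C.~Saffirio, B.~Schlein, From the Hartree dynamics to the Vlasov equation, Arch. Ration. Mech. Anal. 221 (2016).
\bibitem{BT} D.~Berenstein, D.~Trancanelli, Dynamical tachyons on fuzzy spheres, Phys. Rev. D 83 (2011).
\bibitem{BMS} M.~Bordemann, E.~Meinrenken, M.~Schlichenmaier, Toeplitz quantization of K\"ahler manifolds and $gl(N)$, $N\to\infty$ limits, Comm. Math. Phys. 165 (1994).
\bibitem{dWHN} B.~de Wit, J.~Hoppe, H.~Nicolai, On the quantum mechanics of supermembranes, Nucl. Phys. B 305 (1988).
\bibitem{Ga} I.~Gallagher, Mathematical analysis of a structure-preserving approximation of the bidimensional vorticity equation, Numer. Math. 91 (2002).
\bibitem{Gr} E.~Grenier, On the nonlinear instability of Euler and Prandtl equations, Comm. Pure Appl. Math. 53 (2000).
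\bibitem{HN} K.~Hashimoto, S.~Nagaoka, Recombination of intersecting D-branes by local tachyon condensation, JHEP 06 (2003) 034.
\bibitem{Ho} J.~Hoppe, Quantum theory of a massless relativistic surface and a two-dimensional bound state problem, Ph.D. thesis, MIT, 1982.
\bibitem{KT} D.~Kabat, W.~Taylor, Spherical membranes in Matrix theory, Adv. Theor. Math. Phys. 2 (1998).
\bibitem{KS} A.~Karabegov, M.~Schlichenmaier, Identification of Berezin--Toeplitz deformation quantization, J. Reine Angew. Math. 540 (2001).
\bibitem{LMP} G.~Laval, C.~Mercier, R.~Pellat, Necessity of the energy principles for magnetostatic stability, Nucl. Fusion 5 (1965).
\bibitem{LS} N.~Leopold, C.~Saffirio, Derivation of the Vlasov--Maxwell system from the Maxwell--Schr\"odinger equations with extended charges, Forum Math. Sigma 14 (2026), e17; arXiv:2308.16074.
\bibitem{Le} E.~Lerman, Gradient flow of the norm squared of a moment map, Enseign. Math. 51 (2005).
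\bibitem{MV} K.~Modin, M.~Viviani, Two-dimensional fluids via matrix hydrodynamics, preprint (2024).
\bibitem{NO} N.~K.~Nielsen, P.~Olesen, An unstable Yang--Mills field mode, Nucl. Phys. B 144 (1978).
\bibitem{Sch} M.~Schlichenmaier, Berezin--Toeplitz quantization for compact K\"ahler manifolds. A review of results, Adv. Math. Phys. (2010), 927280.
\bibitem{St} H.~Steinacker, String states, loops and effective actions in noncommutative field theory and matrix models, Nucl. Phys. B 910 (2016).
\bibitem{Ta} W.~Taylor, M(atrix) theory: matrix quantum mechanics as a fundamental theory, Rev. Mod. Phys. 73 (2001).
\end{thebibliography}
\end{document}
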